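\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\LARGE\bfseries Occupation times and the Martin boundary\\[.2cm] of a hyperbolic group extension}\\[.5cm]
{\small Claude. Autonomous unpublished manuscript}
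\end{center}

\begin{quote}
We give a short proof of the uniform Ancona inequality of Bispo and Stadlbauer for extensions of Markov maps by hyperbolic groups, up to and including the critical parameter. One moment estimate for the time spent in a ball replaces both the random barriers and the induction over scales. The Gouëzel--Lalley inequality and the Hölder equivalence of the Martin boundary with the visual boundary are then derived directly.
\end{quote}

\section{Introduction and statement of main results}

The positive harmonic functions of a transient random walk are governed by the limits of quotients of its Green function, which form the boundary introduced by Martin (\cite{Ma}). A word hyperbolic group also carries a boundary of geometric origin, its visual boundary. The two are linked by Ancona's inequality, according to which the Green function is multiplicative along geodesics up to a constant.

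Ancona (\cite{An}) proved this for parameters below the radius of convergence $R$ of the Green function. The parameter $R$ itself is harder, because the total weight of long paths is no longer exponentially small. For symmetric random walks, it was reached by Gouëzel and Lalley on cocompact Fuchsian groups (\cite{GL}) and by Gouëzel on all non-elementary hyperbolic groups (\cite{Go}). Bispo and Stadlbauer (\cite{BS}) carried these results over to group extensions of Markov maps, whose increments are dependent; parameters below $R$ were treated independently by Shwartz (\cite{Sh2}). The aim of this article is a simpler proof of the theorem of Bispo and Stadlbauer.

\medskip
The setting is that of \cite{BS} and is recalled in Section \ref{sec:ext}. Let $\theta:\Sigma\to\Sigma$ be a probability preserving Gibbs--Markov map with a finite partition, let $\kappa:\Sigma\to G$ be constant on its atoms, and let $\cL$ be the transfer operator of
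\[ T:\Sigma\times G\to\Sigma\times G,\quad (x,g)\mapsto(\theta x,g\kappa(x)). \]
Write $\X_g:=\1_{\Sigma\times\{g\}}$ and $\G_r:=\sum_{n\ge0}r^n\cL^n$, and let $R$ be the radius of convergence of $\G_r(\X_{\id})(x,\id)$. The main theorem reads as follows.

\begin{maintheorem}\label{A}
Let $G$ be non-elementary and word hyperbolic, let $T$ be topologically transitive, and suppose that, uniformly in $(x,g)$,
\begin{equation}\label{sym}
\G_R(\X_g)(x,\id)\asymp\G_R(\X_{\id})(x,g).
\end{equation}
Fix $D\ge0$. Then, uniformly in $r\in[1,R]$ and in all $g,z,h\in G$ with $z$ at distance at most $D$ from a geodesic $[g,h]$,
\[ \G_r(\X_h)(\,\cdot\,,g)\asymp\G_r(\X_h)(\,\cdot\,,z)\;\G_r(\X_z)(\,\cdot\,,g). \]
\end{maintheorem}

The proof in \cite{BS} follows \cite{GL,Go}. One first bounds the $\ell^2$-norm of the Green function on spheres. One then embeds $G$ into a real hyperbolic space by the theorem of Bonk and Schramm and constructs random barriers, in order to show that paths avoiding a ball have superexponentially small weight. Finally, an induction over a chain of shrinking balls gives the inequality. Gekhtman, Gerasimov, Potyagailo and Yang (\cite{GGPY}) have an argument for random walks based on Floyd metrics, which uses $r<R$. Its extension to $r=R$ by Dussaule and Gekhtman (\cite{DG}) again adapts the approach of \cite{Go}.

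We need no embedding, no barriers and no induction over scales. Write $\Gamma_r(g,h)$ for the total weight of the paths from $g$ to $h$, and $N_k$ for the time a path spends in the ball of radius $k$ around $z$. The proof consists of two facts, in which $c,C>0$ and $\zeta>1$ are constants.
\begin{enumerate}
\item Every path from $g$ to $h$ satisfies $N_k\ge c\zeta^k$ for some $k\geq1$.
\item The weighted sum of $(N_k)^k$ over these paths is at most $(Ck^4)^k\,\Gamma_r(g,z)\Gamma_r(z,h)$.
\end{enumerate}
Ancona's inequality follows with the constant $\sum_k (Ck^4/c\zeta^k)^k$. The first fact comes from Frink's chain argument (\cite{Fr}), familiar from the construction of visual metrics; the exponentially weighted length used there is the Floyd length of \cite{GGPY}. The second is Kac's moment formula (\cite{Ka}) combined with Haagerup's inequality, whose short proof is included. From \cite[Lemma 2.5]{Go} we keep the idea of playing supermultiplicativity against summability for $r<R$.

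The same estimate applies to paths which make a detour past $z$. This yields the Gouëzel--Lalley inequality (Theorem \ref{GLthm} below, Theorem 4.6(ii) in \cite{BS}) without proving Ancona's inequality a second time in subdomains. In order to state the consequences, set
\[ \K_r(f):=\G_r(f)/\G_r(\X_{\id}). \]
For fixed $r$, a Radon measure $m$ on $\Sigma\times G$ is called \emph{conformal} if $r\cL^\ast m=m$. It is \emph{minimal} if, in addition, $m\neq0$ and all conformal measures below $m$ are multiples of $m$.

\begin{maintheorem}\label{B}
In the situation of Theorem \ref{A}, let $r\in[1,R]$. For $\sigma\in\partial G$ and $f$ continuous with compact support, $\mu_\sigma(f):=\lim_{g\to\sigma}\K_r(f)(x,g)$ exists and does not depend on $x$. The map $\sigma\mapsto\mu_\sigma$ is a bijection from $\partial G$ onto the minimal conformal measures $m$ with $m(\X_{\id})=1$. Each conformal measure equals $\int\mu_\sigma\,d\nu(\sigma)$ for a unique finite measure $\nu$ on $\partial G$.
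\end{maintheorem}

The Martin boundary $\mathcal M_r$ of \cite{BS} is the set of functions $h\mapsto\lim_n\K_r(\X_h)(T^n\omega)$, where $\omega$ runs through the points whose orbits tend to infinity and for which these limits exist. It is metrized by
\[ d_{\mathrm{Martin}}(u,u'):=\sum_{h\in G}c_h\,|\log u(h)-\log u'(h)|. \]
With $\lambda$ from Theorem \ref{GLthm}, we admit all weights such that, for some $\lambda_0\in(0,1)$,
\begin{equation}\label{weights}
\textstyle c_h\gg\lambda_0^{|h|}\quad\text{and}\quad\sum_{|h|=k}c_h\ll\lambda^{2k}.
\end{equation}
This covers the choice made in \cite{BS} (see Remark \ref{rem:weights}).

\begin{maintheorem}\label{C}
In the situation of Theorem \ref{A}, let $r\in[1,R]$. Then $\Xi(\sigma):=(h\mapsto\mu_\sigma(\X_h))$ defines a bijection $\partial G\to\mathcal M_r$ and, with $(\sigma\cdot\tau)$ denoting the Gromov product,
\[ \lambda_0^{(\sigma\cdot\tau)}\ll d_{\mathrm{Martin}}(\Xi(\sigma),\Xi(\tau))\ll\lambda^{(\sigma\cdot\tau)}. \]
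Hence $\Xi$ and $\Xi^{-1}$ are Hölder continuous with respect to any visual metric.
\end{maintheorem}

These are Theorems A, B and C of \cite{BS}. Their proofs below use no result of \cite{BS,GL,Go} and no theory of reduced measures. From hyperbolic geometry we only take the textbook facts listed at the beginning of Sections \ref{sec:anc} and \ref{sec:mar}. The application to regular covers in \cite{BS} is deduced there from Theorem \ref{B} through a coding of the geodesic flow, and we do not revisit it.

\section{Group extensions and weighted paths}\label{sec:ext}

We identify $(\Sigma,\theta)$ with a one-sided subshift of finite type over a finite alphabet, and write $\cW$ for the set of admissible words, including the empty one. For $w\in\cW$, let $\varphi_w(x)>0$ be the Jacobian of the inverse branch $x\mapsto wx$, and set $\varphi_w(x):=0$ if $wx$ is not admissible. Then $\varphi_{vw}(x)=\varphi_v(wx)\varphi_w(x)$. The Gibbs--Markov property provides $K\geq1$ and $\vartheta\in(0,1)$ such that, for $d_\Sigma(x,x'):=\vartheta^{\min\{i:\,x_i\ne x_i'\}}$,
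\begin{equation}\label{gibbs}
|\varphi_w(x)-\varphi_w(x')|\le K\,d_\Sigma(x,x')\,\varphi_w(x)\quad\text{if $wx$ and $wx'$ are admissible.}
\end{equation}
With $\kappa_w:=\kappa(w_1)\cdots\kappa(w_n)$ for $w=w_1\ldots w_n$, the transfer operator is given by
\[ \cL^n(f)(x,g)=\sum_{|w|=n}\varphi_w(x)f(wx,g\kappa_w^{-1}). \]
As the measure is invariant, $\cL\1=\1$. In particular, $\varphi_w\le1$ and $R\ge1$.

Let $d$ be a word metric on $G$ with respect to a finite generating set, and put $|g|:=d(\id,g)$, $B_k:=\{g:|g|\le k\}$ and $\ell:=\max|\kappa|$. A \emph{path} is a pair $\gamma=(g,w)\in G\times\cW$. It visits the vertices $g_i:=g\kappa_{w_1\ldots w_i}$, $0\le i\le|w|$, and its \emph{weight} is
\[ p_r(\gamma)=p_r(w):=r^{|w|}\sup\varphi_w. \]
A \emph{loop} is a path from $\id$ to $\id$. By \eqref{gibbs}, whenever $vw$ is admissible,
\begin{equation}\label{cut}
(1+K)^{-1}p_r(v)p_r(w)\le p_r(vw)\le p_r(v)p_r(w).
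\end{equation}

Topological transitivity of $T$ means that for all letters $a,b$ and all $g\in G$, there is a word $c$ with $\kappa_c=g$ which starts with $a$ and may be followed by $b$. Taking powers of such a word for $a=b$ and $g=\id$ shows that $R<\infty$. We fix one such word for each triple $(a,b,g)$ with $|g|\le1$ and call these finitely many words \emph{connectors}. For $v,w\in\cW$, we choose a connector $c$ with $\kappa_c=\id$ such that $v*w:=vcw$ is admissible. By \eqref{cut}, $p_r(v*w)\asymp p_r(v)p_r(w)$.

Here and below, $r\in[1/2,R]$. Unless stated otherwise, the constants $C$ and those implicit in $\ll$ and $\asymp$ depend only on the extension, on the word metric and, where it occurs, on $D$.

\section{The Green operator and the Green function}

Let $\Gamma_r(g,h)$ be the total weight of the paths from $g$ to $h$, and $\Gamma_r(g,h;z)$ the weight of those among them which visit $z$. Set $\Gamma_r(g):=\Gamma_r(\id,g)$, so that $\Gamma_r(g,h)=\Gamma_r(g^{-1}h)$. Until Proposition \ref{norm}, the value $\infty$ is allowed for $r=R$.

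\begin{lemma}\label{basic}
For all $x\in\Sigma$ and $g,g',h,h',z\in G$,
\begin{enumerate}
\item $\G_r(\X_g)(x,h)\asymp\Gamma_r(g,h)$,
\item $\Gamma_r(g',h')\le C^{d(g,g')+d(h,h')}\,\Gamma_r(g,h)$,
\item $\Gamma_r(g,z)\Gamma_r(z,h)\asymp\Gamma_r(\id)\,\Gamma_r(g,h;z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\G_r(\X_g)(x,h)=\sum_{g\kappa_w=h}r^{|w|}\varphi_w(x)\le\Gamma_r(g,h)$. Attaching a connector to either end of a word changes its weight by a bounded factor, and this operation is boundedly many-to-one. Appending $c$ with $\kappa_c=\id$ and $wcx$ admissible therefore gives the other half of (i). Attaching $c$ with $|\kappa_c|=1$ gives (ii), one generator at a time.

Let $\Phi$ be the weight of the paths from $g$ to $z$ which visit $z$ only at their end. Cutting at the first visit to $z$ gives $\Gamma_r(g,h;z)\le\Phi\,\Gamma_r(z,h)$. The reverse estimate holds up to a constant by gluing $(v,w)\mapsto v*w$, since $v$ is recovered from the first visit to $z$. The case $h=z$ reads $\Gamma_r(g,z)\asymp\Phi\,\Gamma_r(\id)$, and (iii) follows.
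\end{proof}

The proof of (i) applies to each fixed $r>0$, so $R$ is also the radius of convergence of $\Gamma_r(\id)$. If $\Gamma_r(\id)<\infty$, set $H_r(g):=\Gamma_r(g)\Gamma_r(g^{-1})/\Gamma_r(\id)^2$. By (iii),
\begin{equation}\label{H}
H_r(g)H_r(h)\ll H_r(gh),\qquad H_r(g)\asymp\frac{\Gamma_r(\id,\id;g)}{\Gamma_r(\id)}.
\end{equation}
A loop of length $n$ visits at most $n+1$ points. Hence
\begin{equation}\label{summable}
\sum_{g\in G}H_r(g)\ll\sum_{\kappa_w=\id}(|w|+1)\,p_r(w)<\infty\quad\text{for }r<R.
\end{equation}

\section{The inequalities of Ancona and Gouëzel--Lalley}\label{sec:anc}

From now on, the hypotheses of Theorem \ref{A} are in force. The Gromov product is $(g\cdot h)_z:=\frac12(d(g,z)+d(h,z)-d(g,h))$, and it is at most the distance from $z$ to any geodesic $[g,h]$. By hyperbolicity (see \cite{GH}), there is $\delta>0$ such that
\begin{equation}\label{hyp}
(g\cdot h)_z\ge\min\{(g\cdot y)_z,(y\cdot h)_z\}-\delta\quad\text{for all }g,h,y,z\in G,
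\end{equation}
and such that each geodesic triangle has a \emph{centre}, that is, an element of $G$ within distance $\delta$ of all three sides. Being non-elementary, $G$ has exponential growth.

For $f:G\to[0,\infty)$ of finite support, let $\|f\|_\ast$ be the operator norm on $\ell^2(G)$ of the matrix $(f(g^{-1}h))_{g,h}$. It is monotone in $f$. Part (i) of the next lemma is Haagerup's inequality, also known as rapid decay (\cite{Ha,Jo,dlH}), and we reproduce the known proof by centres (cf.\ \cite{CR,Sa}). The point of part (ii) is that the bound does not depend on $\|\psi\|_2$.

\begin{lemma}\label{RD}
Let $k\ge1$ and let $f\ge0$ be supported in $B_k$.
\begin{enumerate}
\item $\|f\|_\ast\ll k^{3/2}\|f\|_2$.
\item If $f=\psi\1_{B_k}$, where $0\le\psi\in\ell^2(G)$ and $\psi(g)\psi(h)\le\psi(gh)$ for all $g,h$, then $\|f\|_2^2\le\|f\|_\ast\ll k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
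(i) For each $g$, fix a geodesic $[\id,g]$ and let $I(g)$ be the set of elements within $\delta$ of $[\id,g]$ and within $k+\delta$ of $g$. Then $M:=\sup_g\#I(g)\ll k$. For $d(g,h)\le k$, choose a centre $z$ of the triangle with sides $[\id,g]$, $[\id,h]$ and $g[\id,g^{-1}h]$, and let $P_z$ be the set of pairs $(g,h)$ for which $z$ was chosen. Such pairs satisfy $z\in I(g)\cap I(h)$ and $g^{-1}z\in I(g^{-1}h)$. By the latter, each value of $g^{-1}h$ occurs at most $M$ times in $P_z$. For $0\le\xi,\xi'\in\ell^2(G)$, the Cauchy--Schwarz inequality, first on $P_z$ and then in $z$, gives
\begin{align*}
\sum_z\sum_{(g,h)\in P_z}f(g^{-1}h)\xi(g)\xi'(h)
&\le M^{1/2}\|f\|_2\sum_z\Big(\sum_{g:\,z\in I(g)}\xi(g)^2\Big)^{1/2}\Big(\sum_{h:\,z\in I(h)}\xi'(h)^2\Big)^{1/2}\\
&\le M^{3/2}\|f\|_2\|\xi\|_2\|\xi'\|_2.
\end{align*}

(ii) We have $f(g_1)\cdots f(g_m)\le\psi(g_1\cdots g_m)$, and the convolution power $f^{*m}$ is a row of the $m$-th power of the matrix of $f$. Therefore
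\[ \|f\|_2^{2m}=\sum_{g_1,\ldots,g_m}\big(f(g_1)\cdots f(g_m)\big)^2\le\sum_g\psi(g)f^{*m}(g)\le\|\psi\|_2\|f\|_\ast^m. \]
Taking $m$-th roots and letting $m\to\infty$ gives $\|f\|_2^2\le\|f\|_\ast$. By (i), it follows that $\|f\|_\ast\ll k^{3/2}\|f\|_\ast^{1/2}$.
\end{proof}

\begin{proposition}\label{norm}
We have $\Gamma_R(\id)<\infty$ and $\|\Gamma_r\1_{B_k}\|_\ast\ll k^3$ for all $k\geq 1$.
\end{proposition}

\begin{proof}
By \eqref{H} and \eqref{summable}, Lemma \ref{RD}(ii) applies to a fixed multiple of $H_r^{1/2}$ for every $r<R$. Thus, uniformly in $r<R$,
\begin{equation}\label{k3}
\textstyle\sum_{g\in B_k}H_r(g)\ll k^3\quad\text{and}\quad\|H_r^{1/2}\1_{B_k}\|_\ast\ll k^3.
\end{equation}
Fix $g$ and a loop $u$ visiting $g$. If $v$ is a loop avoiding $g$ and $w$ is any loop, then the first visit of $(v*u)*w$ to $g$ determines $|v|$ up to an error bounded in terms of $g$. So the weight $A_r$ of the loops avoiding $g$ satisfies $A_r\Gamma_r(\id)\le C_g\Gamma_r(\id)$, that is $A_r\le C_g$, for $r<R$. If $\Gamma_R(\id)$ were infinite, \eqref{H} would give $\liminf_{r\uparrow R}H_r(g)\gg1$ uniformly in $g$. Then $\#B_k\ll k^3$ by \eqref{k3}, which contradicts exponential growth.

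Hence \eqref{k3} extends to $r=R$ by continuity. By \eqref{sym} and Lemma \ref{basic}(i), $\Gamma_R(g)\asymp\Gamma_R(g^{-1})$, and so $\Gamma_r\le\Gamma_R\asymp H_R^{1/2}$.
\end{proof}

In particular, $\Gamma_r(\id)\asymp1$, and Lemma \ref{basic}(iii) shows that
\begin{equation}\label{super}
\Gamma_r(g,z)\Gamma_r(z,h)\ll\Gamma_r(g,h)\quad\text{for all }g,z,h\in G.
\end{equation}

For the converse, fix $z\in G$. For a path $\gamma$ with vertices $g_0,\ldots,g_n$, set $N_k(\gamma):=\#\{i:d(z,g_i)\le k\}$. We say that $\gamma$ \emph{$D$-crosses} $z$ if $(g_i\cdot g_j)_z\le D$ for some $i\le j$. Let $\zeta:=2^{1/(4\delta)}$.

\begin{lemma}\label{cross}
There is $c=c(D)>0$ such that each path $\gamma$ which $D$-crosses $z$ satisfies $N_k(\gamma)\ge c\zeta^k$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Put $\varrho(g,h):=\zeta^{-2(g\cdot h)_z}$. By \eqref{hyp}, $\varrho(g,h)\le\sqrt2\max\{\varrho(g,y),\varrho(y,h)\}$. We show by induction on $j-i\ge1$ that
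\[ \textstyle\varrho(g_i,g_j)\le2S,\quad\text{where }S:=\sum_{i<m\le j}\varrho(g_{m-1},g_m). \]
Choose $m$ such that the terms before the $m$-th, and also those after it, add up to at most $S/2$. After deleting repeated indices, the chain $g_i,g_{m-1},g_m,g_j$ has at most three links, and $\varrho\le S$ on each of them by the inductive hypothesis. So $\varrho(g_i,g_j)\le2S$.

Now let $(g_i\cdot g_j)_z\le D$. As $(g_{m-1}\cdot g_m)_z\ge d(z,g_m)-\ell$, we obtain
\[ 1\ll\sum_{m=0}^n\zeta^{-2d(z,g_m)}\ll\sum_{k\ge1}\zeta^{-2k}N_k(\gamma). \]
This also holds if $i=j$, because then $d(z,g_i)\le D$. Since $\sum_k\zeta^{-k}<\infty$, the lemma follows.
\end{proof}

\begin{theorem}[Uniform Ancona inequality]\label{anc}
For all $g,z,h\in G$, the total weight of the paths from $g$ to $h$ which $D$-cross $z$ is $\ll\Gamma_r(g,z)\Gamma_r(z,h)$. In particular,
\begin{equation}\label{ancona}
\Gamma_r(g,h)\asymp\Gamma_r(g,z)\Gamma_r(z,h)\quad\text{if }(g\cdot h)_z\le D.
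\end{equation}
\end{theorem}

\begin{proof}
The number $N_k(\gamma)^k$ is at most $k!$ times the number of sequences of times $i_1\le\dots\le i_k$ at which $\gamma$ is in $zB_k$. Cutting $\gamma$ at these times and using \eqref{cut}, we get
\[ \sum_{\gamma:\,g\to h}p_r(\gamma)N_k(\gamma)^k\le k!\sum_{z_1,\ldots,z_k\in zB_k}\Gamma_r(g,z_1)\Gamma_r(z_1,z_2)\cdots\Gamma_r(z_k,h). \]
By Lemma \ref{basic}(ii), the product of the two outer factors is at most $C^{2k}\Gamma_r(g,z)\Gamma_r(z,h)$. The sum of the product of the inner factors is $\langle\1,A^{k-1}\1\rangle$, where $A$ is the matrix $\Gamma_r(\cdot,\cdot)$ restricted to $zB_k$. It is therefore at most $\#B_k\,\|\Gamma_r\1_{B_{2k}}\|_\ast^{k-1}$. As $\#B_k\le C^k$ and $k!\le k^k$, Proposition \ref{norm} gives
\begin{equation}\label{moment}
\sum_{\gamma:\,g\to h}p_r(\gamma)N_k(\gamma)^k\le(Ck^4)^k\,\Gamma_r(g,z)\Gamma_r(z,h).
\end{equation}
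By Lemma \ref{cross}, each path which $D$-crosses $z$ satisfies $1\le\sum_{k\ge1}(N_k(\gamma)/c\zeta^k)^k$. The total weight of these paths is thus at most
\[ \Gamma_r(g,z)\Gamma_r(z,h)\sum_{k\ge1}\Big(\frac{Ck^4}{c\zeta^k}\Big)^k, \]
and the series converges. If $(g\cdot h)_z\le D$, then every path from $g$ to $h$ $D$-crosses $z$, and \eqref{ancona} follows with \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
As $(h\cdot g)_z\le D$, we have $\Gamma_r(h,g)\asymp\Gamma_r(h,z)\Gamma_r(z,g)$ by \eqref{ancona}. Now apply Lemma \ref{basic}(i) to each of the three terms.
\end{proof}

\begin{remark}
That $G$ is non-elementary served only to show that $\Gamma_R(\id)<\infty$, and \eqref{sym} served only to obtain \eqref{moment}. For $r\le r_0<R$, the bound \eqref{moment} holds without \eqref{sym}, with $C$ depending on $r_0$. Indeed, cut $\gamma$ at its first and last visits to $zB_k$. The middle word $w$ satisfies $N_k(\gamma)^kp_r(w)\le(|w|+1)^kp_r(w)\le(Ck)^kp_R(w)$, and Lemma \ref{basic}(ii) bounds the sums over the three pieces.
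\end{remark}

We turn to the Gouëzel--Lalley inequality. A loop which visits $g$ has length at least $|g|/\ell$, and the total weight of all loops is finite. Hence, by \eqref{H},
\begin{equation}\label{eps}
\varepsilon_k:=\sup_{|g|\ge k}\Gamma_R(g)\Gamma_R(g^{-1})\longrightarrow0\quad\text{as }k\to\infty.
\end{equation}
For $g,g',h,h'\in G$, set
\[ n(g,g';h,h'):=\tfrac12\Big(\min\big\{d(g,h)+d(g',h'),\,d(g,h')+d(g',h)\big\}-d(g,g')-d(h,h')\Big). \]
If the four points are approximated by a tree in which a segment separates $g,g'$ from $h,h'$, then this number is, up to a bounded error, the length of the longest such segment.

\begin{theorem}[Gouëzel--Lalley inequality]\label{GLthm}
There is $\lambda\in(0,1)$ such that the following holds for each $D\geq 0$. Suppose that $n:=n(g,g';h,h')\ge-D$ and $w\in\cW$, and set $F_0:=\G_r(\X_h)$ and $F_1:=\G_r(\varphi_w\X_{h'})$. Then, for all $x,x'\in\Sigma$,
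\[ \Big|\frac{F_1}{F_0}(x,g)-\frac{F_1}{F_0}(x',g')\Big|\ll\lambda^n\,\frac{\Gamma_r(h',g)}{\Gamma_r(h,g)}. \]
In particular, by taking the empty word for $w$,
\begin{equation}\label{ratio}
\left|\frac{\G_r(\X_h)(x,g)/\G_r(\X_h)(x',g')}{\G_r(\X_{h'})(x,g)/\G_r(\X_{h'})(x',g')}-1\right|\ll\lambda^n.
\end{equation}
\end{theorem}

\begin{proof}
We reduce the oscillation of $F_1/F_0$ along nested half-spaces, as in \cite{AS,GL}, and control the dependence on $x$ by the usual cones for transfer operators (cf.\ \cite{Li}). Fix $m$ with $5(1+K)\vartheta^m\le1$ which exceeds the lengths of all connectors. An integer $L>\max\{2\delta,m\ell\}$ will be chosen in Step 3, and the implicit constants in that step do not depend on it. Put $Q(y):=\Gamma_r(h',y)/\Gamma_r(h,y)$. As $\varphi_w\le1$, we have $0\le(F_1/F_0)(\cdot,y)\ll Q(y)$.

\medskip\noindent\textsc{Step 1. Half-spaces.}
Suppose first that $n\le2L+1$, and let $z$ be a centre of a triangle with vertices $g,g',h$. By the definition of $n$,
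\[ (g'\cdot h')_z\le(g\cdot g')_z+(h\cdot h')_z-n\le(h\cdot h')_z+\delta+D. \]
By \eqref{hyp}, one of $(g'\cdot h')_z$ and $(h\cdot h')_z$ is at most $2\delta$. So $(g'\cdot h')_z\le D+3\delta$, and likewise $(g\cdot h')_z\le D+3\delta$. Then \eqref{ancona} gives $Q(g)\asymp Q(z)\asymp Q(g')$, which settles this case.

Now let $n>2L+1$. The function $t(y):=(y\cdot g')_h$ is $1$-Lipschitz and satisfies $0=t(h)\le t(h')$ and $t(h')+n\le t(g)\le t(g')$. For an integer $0\le s\le t(g')$, let $U_s:=\{y\in G:t(y)\ge s\}$, and let $z_s$ be the point of a fixed geodesic $[h,g']$ at distance $s$ from $h$. Then $t(z_s)=s$ and
\begin{equation}\label{proj}
(y\cdot g')_{z_s}-(y\cdot h)_{z_s}=t(y)-s.
\end{equation}
By \eqref{hyp}, one of $(h\cdot y)_{z_s}$, $(y\cdot y')_{z_s}$ and $(y'\cdot g')_{z_s}$ is at most $2\delta$. Therefore
\begin{equation}\label{sep}
t(y)\le s-L\ \text{ and }\ t(y')\ge s+L\quad\Longrightarrow\quad(y\cdot y')_{z_s}\le2\delta.
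\end{equation}

\medskip\noindent\textsc{Step 2. Cones.}
Let $\cC_A(U)$ be the convex cone of functions $F$ which are non-negative on $\Sigma\times U$ and satisfy
\[ |F(x,y)-F(x',y)|\le A\,d_\Sigma(x,x')F(x,y)\quad\text{for }y\in U\text{ and }x_1=x_1'. \]
On each fibre, $F_0$ and $F_1$ are sums of positive multiples of functions $\varphi_v$, so both lie in $\cC_K(G)$. Moreover,
\begin{equation}\label{subtract}
F\in\cC_{2K}(U),\ \ F'\in\cC_K(U),\ \ F'\le F/2\text{ on }\Sigma\times U\quad\Longrightarrow\quad F-F'\in\cC_{5K}(U),
\end{equation}
because $2KF+KF'\le5K(F-F')$ there.

\medskip\noindent\textsc{Step 3. Contraction.}
Fix $o\in\Sigma$. We claim that there is a constant $\eta\in(0,1)$ with the following property. If $t(h')<s\le t(g)-4L$ and $F\in\cC_{5K}(U_s)$ is a linear combination of $F_0$ and $F_1$, then, for $z:=z_{s+3L}$,
\begin{equation}\label{contract}
F-\eta\,\frac{F(o,z)}{F_0(o,z)}\,F_0\in\cC_{5K}(U_{s+4L}).
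\end{equation}

Let $x\in\Sigma$, $y\in U_{s+4L}$ and $z':=z_{s+2L}$. By \eqref{sep}, a path from $z$ to $y$ which leaves $U_{s+L}$ must $2\delta$-cross $z'$, and $(z'\cdot y)_z\le2\delta$. By Theorem \ref{anc}, the weight of these paths is
\[ \ll\Gamma_r(z,z')\Gamma_r(z',y)\ll\Gamma_r(z,z')\Gamma_r(z',z)\Gamma_r(z,y)\ll\varepsilon_L\,\G_r(\X_z)(x,y). \]
By \eqref{eps}, we can fix $L$ such that this weight is at most $\frac12\G_r(\X_z)(x,y)$. Let $P$ be the set of words of those paths from $z$ to $y$ which stay in $U_{s+L}$ and do not return to $z$. Cutting at the last visit to $z$, we get
\[ \Gamma_r(\id)\sum_{v\in P}r^{|v|}\varphi_v(x)\ge\tfrac12\G_r(\X_z)(x,y)\gg\Gamma_r(z,y). \]

As $h,h'\notin U_s$, we have $F=r\cL F$ on $\Sigma\times U_s$. Expand $F(x,y)$ repeatedly by this identity, but stop expanding a term as soon as its $G$-coordinate equals $z$ or leaves $U_{s+L}$. All points which occur lie over $U_s$, so all terms are non-negative. Keeping those over $z$ gives
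\[ F(x,y)\ge\min F(\cdot,z)\sum_{v\in P}r^{|v|}\varphi_v(x)\gg\min F(\cdot,z)\,\Gamma_r(z,y). \]
For any $x'\in\Sigma$, take a connector $c$ with $\kappa_c=\id$ which starts with the first letter of $o$ and may precede $x'$. Expanding $|c|$ times gives $F(x',z)\ge r^{|c|}\varphi_c(x')F(cx',z)\gg F(o,z)$, where the last step uses the cone condition. On the other hand, $F_0(x,y)\ll F_0(o,z)\Gamma_r(z,y)$ by \eqref{sep} and \eqref{ancona}. Thus, for a constant $\eta\in(0,1)$,
\[ F\ge2\eta\,\frac{F(o,z)}{F_0(o,z)}\,F_0\quad\text{on }\Sigma\times U_{s+4L}. \]

Finally, $F=(r\cL)^mF$ on $\Sigma\times U_{s+4L}$. For $|v|=m$, $x_1=x_1'$ and $y'=y\kappa_v^{-1}\in U_s$, the cone condition and \eqref{gibbs} give
\[ |\varphi_v(x)F(vx,y')-\varphi_v(x')F(vx',y')|\le\big(K+5K(1+K)\vartheta^m\big)\,d_\Sigma(x,x')\,\varphi_v(x)F(vx,y'). \]
Summing over $v$ shows that $F\in\cC_{2K}(U_{s+4L})$, and \eqref{contract} follows from \eqref{subtract}.

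\medskip\noindent\textsc{Step 4. Iteration.}
Let $s_j:=\lceil t(h')\rceil+2L+4Lj$. By \eqref{sep} and \eqref{ancona}, $Q(y)\asymp Q(z_{s_0-L})\asymp Q(g)$ for $y\in U_{s_0}$. Hence, by \eqref{subtract}, the statement
\[ F_1-a_jF_0\in\cC_{5K}(U_{s_j})\quad\text{and}\quad b_jF_0-F_1\in\cC_{5K}(U_{s_j}) \]
holds for $j=0$, with $a_0=0$ and some $b_0\ll Q(g)$. If it holds for $j$ and if $s_{j+1}\le t(g)$, apply \eqref{contract} to both functions. Their sum is $(b_j-a_j)F_0$, so the statement holds for $j+1$ with $b_{j+1}-a_{j+1}=(1-\eta)(b_j-a_j)$. The largest $j$ with $s_j\le t(g)$ satisfies $j\ge n/(4L)-2$. For this $j$, both $g$ and $g'$ lie in $U_{s_j}$, where $a_j\le F_1/F_0\le b_j$. The theorem follows with $\lambda:=(1-\eta)^{1/(4L)}$.
\end{proof}

\section{Identification of the Martin boundary}\label{sec:mar}

Recall from \cite{GH} that $\overline G=G\cup\partial G$ is compact and metrizable, that $(g\cdot g')_{\id}\to\infty$ as $g$ and $g'$ tend to the same boundary point, and that each boundary point is the limit of a geodesic ray from $\id$. For $\sigma,\tau\in\partial G$, the product $(\sigma\cdot\tau)$ is the supremum of $\liminf(g_i\cdot g'_j)_{\id}$ over all sequences $g_i\to\sigma$ and $g_j'\to\tau$. It is finite if $\sigma\ne\tau$, and a visual metric is comparable to $\lambda_{\mathrm{visual}}^{(\sigma\cdot\tau)}$ for some $\lambda_{\mathrm{visual}}\in(0,1)$. The triangle inequality gives
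\begin{equation}\label{n}
n(g,g';\id,h)\ge(g\cdot g')_{\id}-|h|.
\end{equation}

\begin{proposition}\label{limit}
For $f\in C_c(\Sigma\times G)$, the function $\K_r(f)$ extends continuously to $\Sigma\times\overline G$, with a constant value $\mu_\sigma(f)$ on $\Sigma\times\{\sigma\}$ for each $\sigma\in\partial G$. Each $\mu_\sigma$ is a conformal measure with $\mu_\sigma(\X_{\id})=1$.
\end{proposition}

\begin{proof}
The series $\G_r(f)$ converges uniformly on each fibre, so $\K_r(f)$ is continuous on $\Sigma\times G$. For $f=\varphi_w\X_h$, the extension exists by Theorem \ref{GLthm}, \eqref{n} and Lemma \ref{basic}(ii). If $f$ is the indicator function of a cylinder $[w]\times\{h\}$, then $\G_r(f)=r^{|w|}\G_r(\varphi_w\X_{h\kappa_w})$ outside a compact set, which settles this case. The general case follows by uniform approximation, since $|\K_r(f)|\le C_k\|f\|_\infty$ for $f$ supported in $\Sigma\times B_k$. The positive functional $\mu_\sigma$ is a Radon measure, and it is conformal because $\G_r(r\cL f)=\G_r(f)-f$.
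\end{proof}

\begin{lemma}\label{peak}
Let $(z_j)$ be a geodesic ray from $\id$ to $\sigma$, and set $\pi_j(\tau):=\Gamma_r(\id,z_j)\,\mu_\tau(\X_{z_j})$. Then $\pi_j\ll1$ on $\partial G$ and $\pi_j(\sigma)\gg1$. If $\tau\ne\sigma$ and $j\ge i:=\lceil(\sigma\cdot\tau)\rceil$, then $\pi_j(\tau)\ll\varepsilon_{j-i}$.
\end{lemma}

\begin{proof}
For $g$ far out on a geodesic ray from $\id$ to $\tau$, we have $\pi_j(\tau)\asymp\Gamma_r(\id,z_j)\Gamma_r(z_j,g)/\Gamma_r(\id,g)$. The first two assertions thus follow from \eqref{super} and \eqref{ancona}. For the third, note that $(g\cdot z_j)_{\id}\le i$, as Gromov products at $\id$ do not decrease along rays from $\id$. The identity \eqref{proj} for the geodesic $[\id,z_j]$ gives $(g\cdot z_j)_{z_i}\le(g\cdot\id)_{z_i}$, and then $(g\cdot z_j)_{z_i}\le\delta$ by \eqref{hyp}. By \eqref{ancona} and \eqref{super},
\[ \Gamma_r(\id,z_j)\Gamma_r(z_j,g)\ll\Gamma_r(\id,z_i)\Gamma_r(z_i,z_j)\Gamma_r(z_j,z_i)\Gamma_r(z_i,g)\ll\varepsilon_{j-i}\,\Gamma_r(\id,g).\qedhere \]
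\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The limits exist by Proposition \ref{limit}. For a finite measure $\nu$ on $\partial G$, the measure $\mu_\nu:=\int\mu_\tau\,d\nu(\tau)$ is conformal and $\mu_\nu(\X_{\id})=\nu(\partial G)$.

\medskip\noindent\textsc{Step 1. Integral representation.}
We use the classical last exit decomposition (cf.\ \cite{Wo}, and \cite{Sh1} for the representation of conformal measures). Let $m$ be conformal and $Y:=\Sigma\times B_k$. Since
\[ \sum_n m(Y\cap T^{-n}Y)=\int_Y\G_r(\1_Y)\,dm<\infty, \]
almost every orbit starting in $Y$ has a last visit to $Y$. That is, it meets $E_k:=Y\setminus\bigcup_{n\ge1}T^{-n}Y$ exactly once. Set $d\nu_k:=\1_{E_k}\G_r(\X_{\id})\,dm$. For continuous $f$ supported in $Y$, conformality gives
\[ m(f)=\sum_n\int f\cdot\1_{E_k}\circ T^n\,dm=\int_{E_k}\G_r(f)\,dm=\int\K_r(f)\,d\nu_k. \]
The measures $\nu_k$ have mass $m(\X_{\id})$ and vanish on $\Sigma\times B_{k-\ell}$. So they have weak accumulation points on $\Sigma\times\overline G$, all carried by $\Sigma\times\partial G$. By Proposition \ref{limit}, the projection $\nu$ of any of these to $\partial G$ satisfies $m=\mu_\nu$.

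\medskip\noindent\textsc{Step 2. Uniqueness.}
Suppose that $\mu_\nu=\mu_\sigma$. Then $\nu$ is a probability measure and, in the notation of Lemma \ref{peak},
\[ (1-\nu(\{\sigma\}))\,\pi_j(\sigma)=\int_{\partial G\setminus\{\sigma\}}\pi_j\,d\nu\longrightarrow0 \]
by dominated convergence. As $\pi_j(\sigma)\gg1$, $\nu$ is the Dirac measure at $\sigma$. In particular, $\sigma\mapsto\mu_\sigma$ is injective, and for $m=\mu_\sigma$ the projections of the $\nu_k$ to $\overline G$ converge to this Dirac measure. Since $\nu_k$ is $m$ times a fixed density, integration over $\sigma$ shows that for any $m=\mu_\nu$ they converge to $\nu$. So $m$ determines $\nu$.

\medskip\noindent\textsc{Step 3. Minimality.}
If $m\le\mu_\sigma$ is conformal, then the measures representing $m$ and $\mu_\sigma-m$ add up to the Dirac measure at $\sigma$. Hence $m$ is a multiple of $\mu_\sigma$. Conversely, let $m=\mu_\nu$ be minimal with $m(\X_{\id})=1$. By uniqueness, each restriction of $\nu$ to a Borel set is a multiple of $\nu$, so $\nu$ is a Dirac measure.
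\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An orbit which tends to infinity accumulates at some $\sigma\in\partial G$, so $\mathcal M_r\subset\Xi(\partial G)$. Conversely, let $(z_j)$ be a geodesic ray from $\id$ to $\sigma$. Concatenating connectors with the values $z_{j-1}^{-1}z_j$ produces an orbit whose $G$-coordinate converges to $\sigma$, so $\Xi(\sigma)\in\mathcal M_r$.

Now let $\sigma\ne\tau$ and $N:=(\sigma\cdot\tau)$, and put $\Delta_h:=|\log\mu_\sigma(\X_h)-\log\mu_\tau(\X_h)|$. By Lemma \ref{basic}, $\Delta_h\ll|h|$. For $|h|\le N$, let $g\to\sigma$ and $g'\to\tau$ with $(g\cdot g')_{\id}\ge N-1$. Then \eqref{n} and \eqref{ratio}, applied with $g,g'$ in both orders, give $\Delta_h\ll\lambda^{N-|h|}$. By \eqref{weights},
\[ \sum_hc_h\Delta_h\ll\sum_{k\le N}\lambda^{2k}\lambda^{N-k}+\sum_{k>N}k\lambda^{2k}\ll\lambda^N. \]
By Lemma \ref{peak} and \eqref{eps}, there is a constant $k_0$ such that $\pi_j(\sigma)\ge2\pi_j(\tau)$ for $j=\lceil N\rceil+k_0$. Therefore $\sum_hc_h\Delta_h\ge c_{z_j}\log2\gg\lambda_0^N$, which also shows that $\Xi$ is injective.
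\end{proof}

\begin{remark}\label{rem:weights}
By \eqref{sym} and \eqref{eps}, $\Gamma_R(h)\to0$ as $|h|\to\infty$. Applying \eqref{ancona} along a geodesic, in steps of a large fixed length, shows that the decay is exponential. Together with Lemma \ref{basic}, this gives $|\log\G_r(\X_h)(x,\id)|\asymp|h|$ outside a finite set. The weights
\[ c_h=\frac{\lambda^{2|h|}}{\#\{g:|g|=|h|\}\;|\log\G_r(\X_h)(x,\id)|} \]
of \cite{BS}, with any positive value where the logarithm vanishes, therefore satisfy \eqref{weights} for $\lambda_0=\lambda^2/(\mathfrak h+\epsilon)$. Here $\mathfrak h:=\lim_k(\#\{g:|g|=k\})^{1/k}$, and $\epsilon>0$ is arbitrary. Theorem \ref{C} thus gives the same formulas for the Hölder exponents as Theorem 5.4 in \cite{BS}.
\end{remark}

\end{document}
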